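# Exact growth and relaxation of entanglement after a local quench

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a half-filled hopping chain in which a bond defect of arbitrary strength is suddenly switched off. For a segment containing the defect, we prove a formula for the entanglement entropy which holds up to a bounded remainder for all times, lengths and defect positions. It fixes the coefficients of the logarithmic increase and contains terms which conformal field theory misses. For a central defect the increase is bounded. The subsequent relaxation is given exactly by a momentum-space entanglement of the initial state, and the amplitude of its $\ln t/t$ tail is found in closed form.

## 1. Introduction

A segment of $L$ sites in the ground state of a hopping chain has the entanglement entropy $S_h=\frac13\ln L+O(1)$ [1, 2]. A weak bond at its boundary changes the prefactor continuously [3], and the corresponding effective central charge is known exactly [4].

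Eisler and Peschel [5] studied numerically what happens when such a bond is suddenly restored. While the emitted fronts cross the segment, the entropy forms a plateau, which they fitted by logarithms with defect-dependent coefficients. It then approaches $S_h$ like $(\alpha\ln t+\beta)/t$. They left the derivation of this law as an open problem.

For a completely cut bond, Calabrese and Cardy [6] obtained the plateau from conformal field theory. Their result is constant once the fronts have left, and they attributed the observed decay to slow quasiparticles without a quantitative argument. Later studies confirmed the conformal formulae in other geometries and again saw the decay numerically [7, 8]. A similar tail after a local fermionic excitation can be traced to a change of density, but this explanation does not apply to the quench [9]. For a defect which is present *after* two half-chains are joined, the growth is governed by the equilibrium effective central charge [10–12]. For the *removal* of a partially transmitting defect, Iglói, Szatmári and Lin [10] found a different coefficient in the Ising chain. To our knowledge it has only been determined numerically.

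Here we treat the problem of [5] rigorously on the lattice, for every defect strength, and obtain three results. The first is a formula for the entropy with a uniformly bounded remainder. It gives all plateau coefficients, yields new logarithms near the fronts, and shows that the logarithmic growth of the maximum reported in [5] for a central defect cannot persist. The second is the exact scaling function of the relaxation. The third is the long-time law, with both $\alpha$ and $\beta$.

The method decomposes the Fermi projection into wave packets of all widths. It draws on the reduction to a convolution in a logarithmic variable [13], on operator estimates and polynomial approximation for fermionic entropies [14], on the relation between differences of spectral projections and the scattering matrix [15], and on the usual unfolding of a defect into chiral channels [16].

Section 2 sets up the model. The uniform formula is discussed in section 3 and proved in section 4. The relaxation is treated in sections 5 and 6, and section 7 contains a summary. Two appendices supply the estimates for wave packets and for the continuum problem.

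## 2. Model

We label the sites by half-integers $x$. The one-particle Hamiltonian $h_\lambda$ has elements $-1/2$ between neighbouring sites, except for $-\lambda/2$ between $x=\pm1/2$. Here $0\le\lambda\le1$ is the $t'$ of [5]. The homogeneous Hamiltonian $h=h_1$ has dispersion $-\cos q$ and velocity $v=\sin q$. Let $Q$ and $P$ project on the negative energies of $h_\lambda$ and $h$.

The subsystem is $-L_1<x<L_2$, with integers $0\le L_1\le L_2$ and $L=L_1+L_2\geq1$. If $\chi$ projects on it, the correlation matrix and the entropy are [17]

$$C(t)=\chi Q_t\chi,\qquad Q_t=e^{-ith}Qe^{ith},\qquad S(t)=\mathrm{tr}\,s(C(t)),\tag{1}$$

where $s(\zeta)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$. A subscript $h$ refers to $\lambda=1$. Unless stated otherwise, the constants in $O(\cdot)$ and $\lesssim$ are independent of $L_1,L_2,t$ and $\lambda$.

It is convenient to work with the commutator $X=i[\chi,Q_t]$. Its non-zero eigenvalues are $\pm\sqrt{\zeta(1-\zeta)}$, where $\zeta$ runs over the eigenvalues of $C(t)$ in $(0,1)$. Therefore

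$$S=F(X)\equiv\mathrm{tr}\,f(X),\qquad f\bigl(\pm\sqrt{\zeta(1-\zeta)}\bigr)=\tfrac12s(\zeta).\tag{2}$$

In terms of $\varepsilon=\ln(1/\zeta-1)$ one finds $|f'|=\varepsilon/(2\sinh(\varepsilon/2))$. Continued linearly beyond $\pm1/2$, the function $f$ is thus even and continuously differentiable, with $f(0)=0$ and $|f'|\le1$. We call any such function *admissible*.

The Lidskii–Mirsky inequalities [18] bound the summed differences of the ordered eigenvalues, or singular values, of two self-adjoint operators by the trace norm of their difference. For admissible $f$ this gives

$$|F(A)-F(B)|\le\|A-B\|_1 .\tag{3}$$

Zero is not an eigenvalue of $h_\lambda$, so $Q=\frac12-\frac1{2\pi}\int(h_\lambda-iy)^{-1}dy$ as a strongly convergent principal value. Put $y=\sinh\kappa$ and $z=ie^{-\kappa}$. At energy $iy$ there is a solution equal to $z^x+\rho_\kappa z^{-x}$ for $x<0$ and to $\tau_\kappa z^x$ for $x>0$, with

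$$\rho_\kappa=\frac{(\lambda^2-1)z}{1-\lambda^2z^2},\qquad \tau_\kappa=\frac{\lambda(1-z^2)}{1-\lambda^2z^2}.\tag{4}$$

Building the Green function from this solution and its mirror image, one obtains

$$Q=\frac12+\frac1\pi\,\mathrm{Im}\int_0^\infty(G+\Delta)\,d\kappa,\qquad G_{xx'}=z^{|x-x'|},\qquad \Delta_{xx'}=z^{|x|+|x'|}\begin{cases}\rho_\kappa,&xx'>0,\\ \tau_\kappa-1,&xx'<0.\end{cases}\tag{5}$$

Here $\mathrm{Re}$ and $\mathrm{Im}$ denote the Hermitian parts of an operator. The term with $\Delta$ is $D=Q-P$.

The matrix $\Sigma_\kappa$ with diagonal elements $\tau_\kappa$ and off-diagonal elements $\rho_\kappa$ is bounded and equals $\Sigma+O(\kappa)$, where

$$\Sigma=\begin{pmatrix}\tau&-ir\\-ir&\tau\end{pmatrix},\qquad \tau=\frac{2\lambda}{1+\lambda^2},\qquad r=\frac{1-\lambda^2}{1+\lambda^2}\tag{6}$$

is the unitary scattering matrix at the Fermi level.

We now introduce forward and backward packets of width $1/\kappa$ on the real line,
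$$a_\xi(y)=\sqrt{2\kappa}\,e^{-\kappa(y-\xi)}\theta(y-\xi),\qquad b_\xi(y)=a_0(\xi-y).$$
Any function $\varphi$ defines right- and left-moving lattice vectors $\varphi^\sigma(x)=e^{i\sigma\pi x/2}\varphi(\sigma x)$, $\sigma=\pm$. With $B^\sigma_\xi=|a^\sigma_\xi\rangle\langle b^\sigma_\xi|$, one reads off from (5) that

$$\Delta=\frac1{2\kappa}\sum_{\sigma,\sigma'}(\Sigma_\kappa-1)_{\sigma\sigma'}\,|a_0^\sigma\rangle\langle b_0^{\sigma'}|,\tag{7}$$

$$[\chi,G]=\frac1{2\kappa}\left(B^+_{-L_1}-B^+_{L_2}+B^-_{-L_2}-B^-_{L_1}\right).\tag{8}$$

These vectors have squared norm $\kappa/\sinh\kappa$. We write $\tilde\psi(q)=\sum_xe^{-iqx}\psi(x)$. For $\kappa\le1$ their momentum densities obey

$$|\tilde\psi(q)|^2\lesssim\frac{\kappa}{\kappa^2+k^2},\tag{9}$$

where $|k|$ is the distance of $q$ from the Fermi point $\sigma\pi/2$ on the circle.

## 3. Entropy and defect position

The dependence on the defect enters through

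$$c(\mu)=\frac{12}{\pi}\int_{-\infty}^\infty f\Bigl(\frac{\mu}{2\cosh\pi\omega}\Bigr)d\omega .\tag{10}$$

For the entropy, this is the effective central charge of [4]. It increases from $c(0)=0$ to $c(1)=1$ and equals

$$-\frac6{\pi^2}\Bigl\{\bigl[(1+\mu)\ln(1+\mu)+(1-\mu)\ln(1-\mu)\bigr]\ln\mu+(1+\mu)\mathrm{Li}_2(-\mu)+(1-\mu)\mathrm{Li}_2(\mu)\Bigr\}.$$

Let $\ln_+y=\ln\max(y,1)$, and let $W=(1+t)^{1/3}$, which is the familiar width of a lattice front [19]. Our first result is that, for all $t\ge0$, $0\le L_1\le L_2$ and $0\le\lambda\le1$,

$$\boxed{\begin{aligned}S(t)-S_h={}&\frac{c(r)}6\ln_+\frac{\min(t-L_1,\,L_2-t)}{W}+\frac{c(r)}{12}\Bigl[\ln_+\frac{t-L_1}W-\ln_+\frac{t-L_2}W\Bigr]\\&-\frac{c(1)-c(\tau)}6\,\ln_+\frac{L_2}{1+t+L_1}+O(1).\end{aligned}}\tag{11}$$

The same formula holds for $F(X)-F(X_h)$ with any admissible $f$, and the remainder is uniform in $f$. Up to normalization, this covers the Rényi entropies of index larger than $1/2$ and the particle-number variance. Before giving the proof, we discuss the consequences.

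For a defect at the boundary, $L_1=0$, and $1\le t\le L-L^{1/3}$, the width $W$ drops out and

$$S=\frac{c_0}3\ln L+\frac{c_1}3\ln\frac tL+\frac{c_2}3\ln\Bigl(1-\frac tL\Bigr)+O(1),$$

$$c_0=1+\frac{c(r)}2,\qquad c_1=\frac{1+c(r)-c(\tau)}2,\qquad c_2=\frac{c(r)}2 .\tag{12}$$

This is the form fitted in [5], and the relation $c_0\approx1+c_2$ noticed there is exact. The height of the plateau is controlled by the *reflection* amplitude. For $\lambda=0$ one recovers the conformal values $3/2$, $1$ and $1/2$ [6].

Near the fronts, the conformal result fails by an unbounded amount. Take $\lambda=0$ and let $L_1$ and $L_2-L_1$ both be of order $L$. For $L^{1/3}\ll t-L_1\ll L$, the excess entropy rises as $\frac14\ln[(t-L_1)/L^{1/3}]$, whereas [6] gives $\frac16\ln(t-L_1)$. For $t-L_2\gg L^{1/3}$ it equals $\frac1{12}\ln[(t-L_1)/(t-L_2)]+O(1)$, whereas the conformal result is constant.

The maximum over all times is

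$$\sup_tS(t)-S_h=\frac{c(r)}4\ln_+\frac{L_2-L_1}{L^{1/3}}+O(1).\tag{13}$$

To see this, put $d=L_2-L_1$. The value (13) is reached at $t=L/2$. For the upper bound, the last logarithm in (11) contributes negatively, and the other terms vanish for $t\le L_1$. For $t>L_1$ they are at most $\frac14c(r)\ln_+[\min(t,d)/W]+O(1)$. Here $\min(t,d)/W\lesssim d/L^{1/3}$, because either $t\ge L/4$ or $d\ge L/2$.

In particular, for a central defect $|S(t)-S_h|$ is bounded uniformly in $t$ and $L$. The growth $(c_m/3)\ln L$ of the maximum, fitted in [5] with $c_m\approx0.23$, must therefore be a finite-size effect. At $t=L_2$ the logarithm in (13) appears with the coefficient $c(r)/12$. Thus the independence of $S(L_2)$ of the defect position, seen in [5], does not survive for large $L$ either.

## 4. Separation of scales

We now prove (11). Write $A\simeq B$ if $\|A-B\|_1=O(1)$. Two rules will be used repeatedly.

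(a) Our operators are integrals, with measure $d\kappa/\kappa$, of a bounded number of terms $|\psi\rangle\langle\psi'|$ with bounded vectors. Changing the vectors by $O(\delta(\kappa))$ gives an equivalent operator if $\int\delta\,d\kappa/\kappa=O(1)$.

(b) Let $A=\sum_jA_j$ have a bounded number of self-adjoint terms, with $A_j\simeq E_jA_jE_j$ for mutually orthogonal projections $E_j$. Then $F(A)=\sum_jF(A_j)+O(1)$ by (3).

Since $G$ commutes with $h$, equation (5) gives $X=X_h+Y$ with

$$X_h=\frac1\pi\mathrm{Re}\int_0^\infty[\chi,G]\,d\kappa,\qquad Y=\frac1\pi\mathrm{Re}\int_0^\infty[\chi,e^{-ith}\Delta e^{ith}]\,d\kappa .$$

For fixed $t$ and $L$, the integrands have trace norm $O(\kappa^{-1/2})$ as $\kappa\to0$, so the integrals converge in trace norm. By (7) and (8), the range $\kappa>1$ contributes $O(1)$. For $\kappa<1$ we may replace $\Sigma_\kappa$ by $\Sigma$.

We divide the remaining range at $\kappa=1/W$ and mark the two parts by superscripts $<$ and $>$. For $t<1$ the upper part is $O(1)$, as is the second term of (11), so in treating it we may assume $t\ge1$.

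*Splitting.* For $\kappa<1/W$, the estimate (A.2) lets us replace $e^{-ith}a_0^\sigma$ by $a_t^\sigma$, and likewise for $b$, with error $O(\sqrt{\kappa W})$. Multiplication of $\varphi^\sigma$ by $\chi$ only truncates $\varphi$. Hence all vectors in $X^<$ now have the form $\varphi^\sigma$, where $\varphi$ has total variation $O(\sqrt\kappa)$. By (A.2) they lie in the range of $E=1(|h|\le1/W)$, up to the same error.

For $\kappa>1/W$, the estimate (A.3) lets us replace $\chi$ in $Y^>$ by the momentum projection

$$\Pi=1(-L_1<t\sin q<L_2).\tag{14}$$

All vectors in $X_h^>$ and $Y^>$ then have momentum density $O(1/\kappa)$. Their components in the range of $E$ are therefore $O((\kappa W)^{-1/2})$.

Finally, let $N$ project on the sites within distance $W$ of either end of the subsystem. The vectors in $X_h^>$ lie in its range up to $O(e^{-\kappa W})$. Those in $Y^>$ are orthogonal to it up to $O((\kappa W)^{-1/4})$, by (A.3). We apply (b), first with $E$ and then with $N$, and subtract the same relation for $\lambda=1$. This gives

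$$F(X)-F(X_h)=F(X^<)-F(X_h^<)+F(Y^>)+O(1).\tag{15}$$

*Long scales.* The isometry (A.1) maps each $\varphi^\sigma$ in $X^<$ to $\varphi\otimes e_\sigma\in L^2(\mathbb R;\mathbb C^2)$, with error $O(\sqrt\kappa)$. Let $p_\pm$ project on the basis vectors $e_\pm$. The subsystem becomes a matrix function $\chi^c(y)$ with the successive values

$$0,\quad p_-,\quad 1,\quad p_+,\quad 0,$$

which changes at $-L_2,-L_1,L_1,L_2$.

Let $G^c$ have the kernel $e^{-\kappa(y-y')}\theta(y-y')$. Then $[\theta(\cdot-\xi),G^c]=|a_\xi\rangle\langle b_\xi|/2\kappa$, so that (8) turns into $[\chi^c,G^c]$. Moreover

$$G^c+\frac1{2\kappa}(\Sigma-1)\otimes|a_t\rangle\langle b_t|=UG^cU^*,$$

where $U(y)=1$ for $y<t$ and $U(y)=\Sigma$ for $y>t$. Up to an isometry and the relation $\simeq$, the operator $X^<$ is therefore

$$\frac1\pi\mathrm{Re}\int_0^{1/W}[M,G^c]\,d\kappa,\qquad M=U^*\chi^cU.\tag{16}$$

The step function $M$ can jump only at the five points $\pm L_1,\pm L_2,t$. At scale $\kappa$ we group these into clusters by linking points at distance at most $1/\kappa$. According to (B.2), a cluster across which $M$ changes by $J$ contributes $\frac1{12}\mathrm{tr}\,c(J)$ per unit of $\ln\kappa$. We use the same five points for $X_h^<$, where $M=\chi^c$.

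Only the cluster containing $t$ can contribute differently in the two cases. Let $p_{\rm l}$ and $p_{\rm r}$ be the values of $\chi^c$ to its left and right. Its jump is $\Sigma^*p_{\rm r}\Sigma-p_{\rm l}$ instead of $p_{\rm r}-p_{\rm l}$. The two spectra agree if either projection is $0$ or $1$. Since $t\ge0$ excludes $p_{\rm r}=p_-$, two cases remain.

If $p_{\rm l}=p_{\rm r}=p_+$, the eigenvalues are $\pm r$ instead of zero. This happens when $t$ forms a cluster by itself between $L_1$ and $L_2$, that is, for $W<1/\kappa<\min(t-L_1,L_2-t)$. It gives the first term of (11).

If $p_{\rm l}=p_-$ and $p_{\rm r}=p_+$, the eigenvalues are $\pm\tau$ instead of $\pm1$. The cluster is then $\{-L_1,L_1,t\}$. Its largest gap $g$ lies between $(t+L_1)/2$ and $t+L_1$, and the condition on the scale is
$$\max(g,W)<1/\kappa<L_2-\max(t,L_1).$$
This range has logarithmic length $\ln_+[L_2/(1+t+L_1)]+O(1)$, which gives the third term of (11).

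*Short scales.* As $\Pi$ commutes with $h$, we have

$$Y^>\simeq e^{-ith}\Bigl(\frac1\pi\mathrm{Re}\int_{1/W}^1[\Pi,\Delta]\,d\kappa\Bigr)e^{ith}.$$

On the half-circle $q=\sigma(\pi/2+k)$, $|k|<\pi/2$, the projection $\Pi$ equals $1(|k|>k_\sigma)$, where

$$k_+=\arccos\min(1,L_2/t)\ \le\ k_-=\arccos\min(1,L_1/t).$$

By (9), it acts on $a_0^\sigma$ and $b_0^\sigma$ as the number $1(\kappa>k_\sigma)$. The error is of order $\sqrt\kappa+\min(\kappa/k_\sigma,k_\sigma/\kappa)^{1/2}$, which is allowed by (a).

The commutator therefore survives only for $\kappa\in I=(1/W,1)\cap(k_+,k_-)$. There it replaces $\Sigma-1$ in (7) by the Hermitian matrix $[p_+,\Sigma]$, which has eigenvalues $\pm r$. From (A.1) and (B.1) we get

$$F(Y^>)=\frac{c(r)}6\ln\frac{\max(1/W,k_-)}{\max(1/W,k_+)}+O(1).$$

The squares of the numerator and the denominator are comparable to $\max(W,t-L_1)/t$ and $\max(W,t-L_2)/t$, respectively. This gives the second term of (11) and completes the proof.

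## 5. Slow modes

After both fronts have left the subsystem, the bounded remainder can be determined. Let $t\to\infty$ with $L_1/t\to u_1$ and $L_2/t\to u_2$, where $0<u_2<1$. Our second result is

$$\boxed{S(t)-S_h\;\longrightarrow\;\Phi(u_1,u_2)=\mathrm{tr}\,s(\Pi Q\Pi),\qquad \Pi=1(-u_1<\sin q<u_2).}\tag{17}$$

Thus the excess entropy is the entanglement, in the *initial* state, between the momenta which are still inside the subsystem and all others. The kernel of $D$ in momentum space follows from (5), so $\Phi$ contains no free parameter.

To prove (17), put $\chi_t=e^{ith}\chi e^{-ith}$. This is the spectral projection of $\hat v+\hat x/t$ for the interval $(-L_1/t,L_2/t)$. That operator tends to $\hat v$ in the strong resolvent sense, and $\hat v$ has no eigenvalues. Hence $\chi_t\to\Pi$ strongly [20].

For each $\kappa$ it follows that $\chi_t\Delta\chi_t\to\Pi\Delta\Pi$ in trace norm. By (A.4), $\|\chi_ta_0^\sigma\|\lesssim\sqrt\kappa\,e^{-\kappa/2}$ for large $t$, with a constant depending on $u_2$. Then (7) gives

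$$\|\chi_t\Delta\chi_t\|_1\lesssim e^{-\kappa}(1+\kappa^{-1/2}).$$

By dominated convergence, $\chi_tD\chi_t\to\Pi D\Pi$ in trace norm. The same integrable bound holds for $\Pi\Delta$ and $\Delta\Pi$, because $\Pi$ avoids the Fermi points. Thus $Z=i[\Pi,Q]=i[\Pi,D]$ is of trace class, and $F(Z)=\Phi$ as in (2).

Now let $p(\zeta)=2(\zeta-\zeta^2)^n$ with $n\ge1$. Then

$$\mathrm{tr}X^{2n}-\mathrm{tr}X_h^{2n}=\mathrm{tr}\bigl[p(\chi_tP\chi_t+\chi_tD\chi_t)-p(\chi_tP\chi_t)\bigr].$$

Every term in the expansion contains a factor $\chi_tD\chi_t$, and the other factors converge strongly. We can therefore replace $\chi_t$ by $\Pi$ in the limit. Since $\Pi P\Pi$ is a projection, $p(\Pi P\Pi)=0$, and the limit is $\mathrm{tr}Z^{2n}$. This proves $F(X)-F(X_h)\to F(Z)$ for even polynomials vanishing at zero.

For the entropy, choose such a polynomial $f_\delta$ with $|f'-f_\delta'|\le\delta$ on $[-\frac12,\frac12]$. Then $(f-f_\delta)/\delta$ extends to an admissible function. In the present limit the right side of (11) is bounded, so $f-f_\delta$ contributes $O(\delta)$ to $F(X)-F(X_h)$, uniformly in $t$. It contributes at most $\delta\|Z\|_1$ to $F(Z)$. Letting $\delta\to0$ proves (17).

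The function $\Phi$ is strictly positive for $\lambda<1$. Otherwise $\Pi D(1-\Pi)=0$, and the kernel of $D$, which is real-analytic for $q,q'\in(\pi/2,3\pi/2)$, would vanish on this whole square. This contradicts (22) below. The relaxation therefore remains of order one in the scaling limit.

## 6. Long-time behaviour

For $t\gg L$, only modes near the band edges $q=0,\pi$ remain in the subsystem. Define

$$\nu=\frac1{\pi^2}\Bigl(1-\frac{\arctan\eta}{\eta}\Bigr),\qquad\eta=\frac{1-\lambda}{1+\lambda},\qquad u=\frac Lt .\tag{18}$$

Our third result is that, for all $t\ge2L$ and all defect positions,

$$\boxed{S(t)-S_h=2s(\nu u)+O\bigl(u\,(u+L^{-1/2})\ln^2t\bigr).}\tag{19}$$

If $t\gg L\ln^2L$ and $\ln t\ll L^{1/4}$, the remainder is $o(u)$. One then has the law proposed in [5], with both constants determined:

$$S(t)-S_h=\frac{\alpha\ln t+\beta}t+o(L/t),\qquad\alpha=2\nu L,\qquad\beta=2\nu L\,(1-\ln\nu L).$$

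For fixed $L$ the logarithm eventually disappears. With $\tilde H=\ln(C_h^{-1}-1)$ and an $L$-dependent remainder,

$$S(t)-S_h=-\frac{2\nu}t\sum_{x,x'}\tilde H_{xx'}+O(t^{-3/2}\ln t).\tag{20}$$

Both statements follow from an expansion of the correlation matrix. Insert (A.4) into (7) and integrate over $\kappa$, using $\int_0^\infty e^{-\kappa}R\,d\kappa\lesssim\ln t/t$. With the unit vectors $\psi_q=\chi\phi_q/\sqrt L$, this gives

$$C(t)=C_h+\frac u{2\pi}\sum_{q,q'\in\{0,\pi\}}\tilde D(q,q')\,|\psi_q\rangle\langle\psi_{q'}|+\mathcal R,\qquad\|\mathcal R\|_1\lesssim u\,(u+t^{-1/2}\ln t).\tag{21}$$

Here $\tilde D(q,q')$ is the momentum kernel obtained from (5) and $\tilde\Delta(q,q')=\sum e^{-iqx}\Delta_{xx'}e^{iq'x'}$.

The mixed terms vanish by reflection symmetry, since $e^{i\pi x}$ is odd on the half-integers. Summing the geometric series, one finds

$$\tilde\Delta(\pi,\pi)=\frac{2z\,(\rho_\kappa-\tau_\kappa+1)}{(1+z)^2}=\frac{2(1-\lambda)z(1-z)}{(1+\lambda z)(1+z)^2},$$

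and $\tilde\Delta(0,0)$ is its complex conjugate. The substitution $y=(1-z)/(1+z)$ leads to

$$\tilde D(\pi,\pi)=-\tilde D(0,0)=\frac1\pi\,\mathrm{Im}\int_{-i}^1\frac{2\eta y}{1+\eta y}\,dy=2\pi\nu .\tag{22}$$

For fixed $L$ one has $0<C_h<1$ strictly, because a non-zero trigonometric polynomial cannot vanish on an interval. First-order perturbation theory with $s'(C_h)=\tilde H$ therefore applies. Up to a phase and an error $O(1/t)$, the vector $\phi_0$ is constant and $\phi_\pi$ is alternating. Particle-hole symmetry gives $(-1)^{x-x'}\tilde H_{xx'}=-\tilde H_{xx'}$, and (20) follows.

To obtain (19), we show that $\psi_\pi$ is almost empty and $\psi_0$ almost filled in the homogeneous state. Let $E_0$ and $E_1$ be the spectral projections of $C_h$ for $[0,t^{-3}]$ and $[1-t^{-3},1]$. We claim that

$$\|(1-E_0)\psi_\pi\|+\|(1-E_1)\psi_0\|\lesssim(u+L^{-1/2})\sqrt{\ln t}.\tag{23}$$

Take $m=\lceil3\log_2t\rceil$ and obtain $\psi'$ from $\psi_\pi$ by deleting $m$ sites at each end, so that $\|\psi_\pi-\psi'\|^2\le2m/L$. The vector $\psi''=[(1+h)/2]^m\psi'$ is still supported in the subsystem and satisfies $\|P\psi''\|\le2^{-m}$. Hence
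$$\|(1-E_0)\psi''\|^2\le t^3\,4^{-m}\le t^{-3}.$$
Furthermore, $(1-y^m)^2\le m(1-y)$ on $[0,1]$, which implies

$$\|\psi'-\psi''\|^2\le\frac m4\sum_x|\psi'(x)+\psi'(x+1)|^2\lesssim m\,(u^2+1/L).$$

In the last step we used that the phase of $\phi_0$ has slope $O(u)$. This proves (23) for $\psi_\pi$. For $\psi_0$ one replaces $h$ by $-h$ and $P$ by $1-P$.

Let $C_h'$ arise from $C_h$ by rounding its eigenvalues on $E_0$ and $E_1$ to $0$ and $1$, so that $\|C_h-C_h'\|_1\le t^{-2}$. Put

$$C'=C_h'+\nu u\bigl(|E_0\psi_\pi\rangle\langle E_0\psi_\pi|-|E_1\psi_0\rangle\langle E_1\psi_0|\bigr).$$

By (21)–(23), $\|C(t)-C'\|_1\lesssim u(u+L^{-1/2})\ln t$. The entropy of $C'$ is exactly

$$\mathrm{tr}\,s(C_h')+s(\nu u\|E_0\psi_\pi\|^2)+s(\nu u\|E_1\psi_0\|^2).$$

Finally, $|s(\zeta)-s(\zeta')|\lesssim|\zeta-\zeta'|\ln t+t^{-3}$ on $[0,1]$. By the Lidskii inequality, the entropies of two $L\times L$ correlation matrices $A$ and $B$ thus differ by $O(\|A-B\|_1\ln t+t^{-2})$. Applying this to the pairs $C(t),C'$ and $C_h,C_h'$, and using (23) once more, gives (19).

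The calculation also identifies the anomalous level $\varepsilon\approx\ln(t/t_0)$ seen in [5]. It is a particle at the top of the band which is found in the subsystem with probability $\nu L/t$, so $t_0=\nu L$. For $\lambda=0$ one has $\nu=(4-\pi)/4\pi^2$. At $L=40$ this gives $t_0\approx0.87$, to be compared with the fitted value $t_0\approx1$. A hole at the bottom of the band has the same probability. The two cancel in the density but add in the entropy, which resolves the difficulty noted in [9].

## 7. Summary and conclusions

We have determined the entanglement entropy after the removal of a bond defect up to a uniformly bounded term. Excitations with wavelength larger than $t^{1/3}$ behave as in the continuum, while shorter ones separate according to their group velocities. On the plateau the two contributions add up to the coefficients (12). Near the fronts they produce additional logarithms, and for a central defect both stay bounded.

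The relaxation is entirely due to the dispersive modes. Its scaling function is the momentum-space entropy (17), and its tail comes from the band edges, with the amplitude (18). This answers the question left open in [5] and makes the explanation suggested in [6] quantitative.

We have not determined the order-one term on the plateau or inside the fronts. The results are also restricted to half filling, where the velocity is maximal at the Fermi points. At other fillings, particles and holes move on opposite sides of the Fermi velocity, and we expect different front terms.

## Appendix A: Wave packets

*Passage to the continuum.* Define an isometry $\mathcal J:\ell^2\to L^2(\mathbb R;\mathbb C^2)$ by letting the $\sigma$-component of $\mathcal J\psi$ have the Fourier transform $\tilde\psi(\sigma(\pi/2+k))\,1(|k|<\pi/2)$. It turns $h$ into $\sin k$. For an integrable function $\varphi$ of total variation $V$,

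$$\|\mathcal J\varphi^\sigma-\varphi\otimes e_\sigma\|\lesssim V,\tag{A.1}$$

$$\|e^{-ith}\varphi^\sigma-\varphi(\cdot-t)^\sigma\|+\|1(|h|>1/W)\,\varphi^\sigma\|\lesssim V\sqrt W.\tag{A.2}$$

Indeed, the transform of $\varphi^\sigma$ at $\sigma(\pi/2+k)$ is $T(k)=\sum_xe^{-ikx}\varphi(x)$. Summation by parts gives $|T(k)|\le V/|2\sin(k/2)|$. This bounds the second term in (A.2), and shows that the opposite component of $\mathcal J\varphi^\sigma$ is $O(V)$.

The step function which equals $\varphi(x)$ on $(x-\frac12,x+\frac12)$ is within $V$ of $\varphi$ in $L^2$. Its transform is $2T(k)\sin(k/2)/k$, which is within $O(V)$ of $T(k)\,1(|k|<\pi/2)$ in $L^2$. This proves (A.1).

The first term in (A.2) is then bounded using (A.1), $|\hat\varphi(k)|\le V/|k|$ and

$$\int|e^{-it\sin k}-e^{-itk}|^2\,\frac{dk}{k^2}\le\int\min(4,t^2k^6)\,\frac{dk}{k^2}\lesssim t^{1/3}.$$

*Dispersive packets.* Let $t\ge1$ and $1/W\le\kappa\le1$. Let $g$ be $a_0^\sigma$ or $b_0^\sigma$, and put $\psi=e^{-ith}g$. With $\Pi$ from (14) and $N$ from section 4,

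$$\|(\chi-\Pi)\psi\|+\|N\psi\|\lesssim(\kappa W)^{-1/4}.\tag{A.3}$$

To show this, we start from
$$e^{ith}e^{i\delta\hat x}e^{-ith}=e^{it[\cos(q-\delta)-\cos q]}\,e^{i\delta\hat x}.$$
The bracket differs from $\delta\sin q$ by at most $\delta^2|\cos q|+|\delta|^3$. One has $\|\hat xg\|\lesssim1/\kappa$, and (9) gives $\|\min(2,\gamma|\cos q|)\,g\|^2\lesssim\gamma\kappa$ for $\gamma\ge0$. Therefore

$$\|(e^{i\delta\hat x}-e^{i\delta t\hat v})\psi\|\lesssim|\delta|/\kappa+(t\delta^2\kappa)^{1/2}+t|\delta|^3 .$$

Put $n=\kappa W\geq1$, $\ell=nW$ and $\delta=\omega/\ell$. Since $W^3/2\le t\le W^3$, the right side is $O((|\omega|+|\omega|^3)\,n^{-1/2})$.

Let $\vartheta$ be a fixed smooth function whose derivative has compact support. Integrating against $\widehat{\vartheta'}(\omega)e^{-i\omega y/\ell}/(2\pi i\omega)$ gives, for every real $y$,

$$\Bigl\|\Bigl[\vartheta\Bigl(\frac{\hat x-y}\ell\Bigr)-\vartheta\Bigl(\frac{t\hat v-y}\ell\Bigr)\Bigr]\psi\Bigr\|\lesssim n^{-1/2}.$$

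The set of $q$ with $|t\sin q-y|\le2\ell$ has measure $O(\sqrt{\ell/t})$. By (9), its probability in the state $\psi$ is $O(n^{-1/2})$. Choosing for $\vartheta$ a bump supported in $[-2,2]$ and equal to one on $[-1,1]$, we get $\|1(|\hat x-y|\le\ell)\psi\|\lesssim n^{-1/4}$. This bounds $N\psi$.

Choosing for $\vartheta$ a step smoothed over $[-1,1]$, the same two bounds allow us to pass to the sharp steps in $\hat x$ and $t\hat v$. Taking $y=-L_1$ and $y=L_2$ proves (A.3).

*Inside the light cone.* Fix $\bar u<1$ and let $t\ge2$, $|x|\le\bar ut$. Let $g$ now be $a_0^\sigma/\sqrt{2\kappa}$ or $b_0^\sigma/\sqrt{2\kappa}$, with any $\kappa>0$. Then, with constants depending on $\bar u$,

$$(e^{-ith}g)(x)=\frac{\phi_0(x)\tilde g(0)+\phi_\pi(x)\tilde g(\pi)}{\sqrt{2\pi t}}+e^{-\kappa/2}\,O\Bigl(\frac{1+|x|}{t^{3/2}}+R\Bigr).\tag{A.4}$$

Here
$$\phi_0(x)=e^{i(xq_x+t\cos q_x-\pi/4)},\qquad \phi_\pi(x)=e^{i\pi x}\,\overline{\phi_0(x)},\qquad q_x=\arcsin(x/t).$$
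For forward packets $R=0$. For backward packets $R=\min\{\ln(2+1/\kappa),\,(1+1/\kappa)/t\}$.

The left side of (A.4) is $\int e^{iqx+it\cos q}\,\tilde g(q)\,dq/2\pi$. The transform $\tilde g$ is a geometric series of modulus $e^{-\kappa/2}/|1-e^{-\kappa-ik}|$. Away from $\sigma\pi/2$ it is $O(e^{-\kappa/2})$ together with its derivatives.

Choose a smooth cutoff which equals one near $\sigma\pi/2$ and is supported where $\sigma\sin q\ge(1+\bar u)/2$. For the complementary part, the stationary-phase formula [21] applies uniformly at the non-degenerate points $q_x$ and $\pi-q_x$. Replacing the amplitudes there by their values at $0$ and $\pi$ gives the leading term and the first error in (A.4).

For the part near the Fermi point, estimating the integral directly, or after one integration by parts, gives the two bounds in $R$. A forward packet allows a better bound. It is a sum over sites with $\sigma x'>0$, with coefficients at most $e^{-\kappa/2}$. For each site, the phase $q(x-x')+t\cos q$ has a derivative of modulus at least $|x'|+(1-\bar u)t/2$. Three integrations by parts give $O((|x'|+t)^{-3})$, and the sum over $x'$ is $O(t^{-2})$.

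## Appendix B: Step functions

Let $K_\xi=(|a_\xi\rangle\langle b_\xi|+|b_\xi\rangle\langle a_\xi|)/4\pi$. For a Hermitian $2\times2$ matrix $J$ with $\|J\|\le1$ and $0<\kappa_1<\kappa_2$, we first show that

$$F\Bigl(J\otimes\int_{\kappa_1}^{\kappa_2}K_\xi\,\frac{d\kappa}\kappa\Bigr)=\frac{\mathrm{tr}\,c(J)}{12}\ln\frac{\kappa_2}{\kappa_1}+O(1).\tag{B.1}$$

It suffices to take a number $\mu$ in place of $J$. The packets $a_\xi$ and $b_\xi$ are mirror images on disjoint half-lines. The non-zero eigenvalues are therefore plus and minus those of the Gram kernel

$$\frac{\mu}{4\pi}\langle a_\xi(\kappa)|a_\xi(\kappa')\rangle=\frac{\mu}{4\pi\cosh\bigl(\frac12\ln(\kappa/\kappa')\bigr)}.$$

In the variable $\ln\kappa$ this is a convolution on an interval of length $\Lambda=\ln(\kappa_2/\kappa_1)$, with symbol $\mu/(2\cosh\pi\omega)$.

By Szegő's theorem [22], the trace of its $n$th power, divided by $\Lambda$, tends to the integral of the $n$th power of the symbol with measure $d\omega/2\pi$. The operator is semidefinite and $f(y)/y$ is continuous, so polynomial approximation extends this to $f$. The left side $\mathcal F(\Lambda)$ of (B.1) thus satisfies $\mathcal F(\Lambda)/\Lambda\to c(\mu)/12$.

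To bound the remainder, note that $|\hat a_\xi|^2=|\hat b_\xi|^2=2\kappa/(\kappa^2+k^2)$. For $\kappa_1<\kappa<\kappa_2$, the packets lie in the band $\kappa_1<|k|<\kappa_2$ up to an error of order $(\kappa_1/\kappa)^{1/2}+(\kappa/\kappa_2)^{1/2}$. By rules (a) and (b), disjoint windows of $\kappa$ contribute additively up to $O(1)$. In particular $\mathcal F(2\Lambda)=2\mathcal F(\Lambda)+O(1)$. Iterating gives
$$\mathcal F(\Lambda)=\lim_{n\to\infty}2^{-n}\mathcal F(2^n\Lambda)+O(1),$$
which is (B.1).

Now let $M$ be a projection-valued step function which vanishes at infinity and has jumps $J_j$ at no more than five points $\xi_j$. The operator (16) is then $\int_0^{1/W}\sum_jJ_j\otimes K_{\xi_j}\,d\kappa/\kappa$. We claim that

$$F=\frac1{12}\int_0^{1/W}\sum_{\mathcal C}\mathrm{tr}\,c(J_{\mathcal C})\,\frac{d\kappa}\kappa+O(1),\tag{B.2}$$

where $\mathcal C$ runs over the clusters at scale $\kappa$ and $J_{\mathcal C}$ is the total jump across $\mathcal C$.

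The values $1/|\xi_i-\xi_j|$ divide the range of integration into at most eleven windows $(\kappa_1,\kappa_2)$. In each window the clusters are fixed, have diameter at most $4/\kappa_2$, and are at least $1/\kappa_1$ apart. Since
$$\|a_\xi-a_{\xi'}\|^2=\|b_\xi-b_{\xi'}\|^2\le2\kappa|\xi-\xi'|,$$
rule (a) allows us to collapse each cluster onto one of its points. This removes the lowest window, where there is a single cluster with total jump zero.

The other windows contribute additively, as shown above. Within each of them, the clusters are separated by the projections on disjoint intervals of radius $1/(2\kappa_1)$, with errors $O(e^{-\kappa/2\kappa_1})$. Applying (b) and (B.1) to each cluster proves (B.2).

## References

[1] B.-Q. Jin and V. E. Korepin, J. Stat. Phys. **116**, 79 (2004).

[2] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[3] I. Peschel, J. Phys. A **38**, 4327 (2005).

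[4] V. Eisler and I. Peschel, Ann. Phys. (Berlin) **522**, 679 (2010).

[5] V. Eisler and I. Peschel, J. Stat. Mech. P06005 (2007), cond-mat/0703379.

[6] P. Calabrese and J. Cardy, J. Stat. Mech. P10004 (2007).

[7] V. Eisler, D. Karevski, T. Platini and I. Peschel, J. Stat. Mech. P01023 (2008).

[8] J.-M. Stéphan and J. Dubail, J. Stat. Mech. P08019 (2011).

[9] V. Eisler, *Entanglement spreading after local and extended excitations in a free-fermion chain*, arXiv:2106.16105 (2021).

[10] F. Iglói, Z. Szatmári and Y.-C. Lin, Phys. Rev. B **80**, 024405 (2009).

[11] V. Eisler and I. Peschel, EPL **99**, 20001 (2012).

[12] X. Wen, Y. Wang and S. Ryu, J. Phys. A **51**, 195004 (2018).

[13] H. J. Landau and H. Widom, J. Math. Anal. Appl. **77**, 469 (1980).

[14] H. Leschke, A. V. Sobolev and W. Spitzer, Phys. Rev. Lett. **112**, 160403 (2014).

[15] A. Pushnitski, Bull. London Math. Soc. **40**, 227 (2008).

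[16] M. Mintchev and E. Tonni, JHEP **03**, 205 (2021).

[17] I. Peschel, J. Phys. A **36**, L205 (2003).

[18] R. Bhatia, *Matrix Analysis* (Springer, 1997), chapters III and IV.

[19] V. Hunyadi, Z. Rácz and L. Sasvári, Phys. Rev. E **69**, 066103 (2004).

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic Press, 1980), theorems VIII.24 and VIII.25.

[21] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), section 7.7.

[22] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958), chapter 8.
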